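# Sharp Bounds on the Barcodes of Witness Filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A witness complex is built on a sparse set of landmarks with the help of a denser set of witnesses. Carlsson and de Silva conjectured that the quality of its persistence barcode depends on the density $\delta$ of the witnesses rather than on the density $\varepsilon$ of the landmarks. For a submanifold of reach $\rho$, Chazal and Oudot proved that the long bars appear by time $O(\delta)+o(\varepsilon)$, and they asked whether the $O(\varepsilon)$ bound on the noise can be improved.

We show that the long bars are present from time $2\delta$ until time $(\sqrt2-o(1))\rho$. The answer about the noise depends on how the complex is relaxed. For de Silva's weak and strong filtrations, the homology of the manifold can be read at time $O(\delta+\varepsilon^3/\rho^2)$, with a constant independent of all dimensions, and this order is optimal. The same upper bound holds for the filtration of Chazal and Oudot in degrees at most two. In higher degree, that filtration can have a spurious bar from time $0$ to time $\Omega(\varepsilon)$, even when every point of the manifold is a witness.

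## 1 Introduction

A common way to estimate the homology of an unknown shape $X$ is to build a filtration on a point sample and keep the long bars of its barcode. When the sample $W$ is large, one builds the filtration on a small set $L\subseteq W$ of landmarks. If the landmarks are $\varepsilon$ apart, their Čech and Rips filtrations see nothing below scale $\varepsilon/2$. Witness complexes use the points of $W$ to decide which simplices to insert, and their barcodes were conjectured to reflect the density $\delta$ of $W$ instead [CdS].

Chazal and Oudot [CO] quantified this conjecture for a submanifold $X$ of reach $\rho$. Their Theorem 4.1 states that the $\alpha$-witness complex contains a triangulation of $X$, whose homology injects, whenever

$$\tfrac83\left(\delta+\bar\omega(\varepsilon/\rho)^2\,\varepsilon\right)\le\alpha<\tfrac12\rho-\left(3+\tfrac{\sqrt2}{2}\right)(\varepsilon+\delta).$$

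Here $\bar\omega$ is a non-explicit function coming from sliver removal [CDR]. They expected this appearance time to be tight, and argued that it cannot depend on $\delta$ alone. To separate the long bars from the noise, their Theorem 3.7 needs parameters $\alpha\ge4\varepsilon$ and $36\alpha$. They left open whether the noise can be smaller than $O(\varepsilon)$.

Other work on witness complexes deals with curves and surfaces [AEM], weights or moves the landmarks to obtain a triangulation [BGO, BDG, BDGO], or proves stability under changes of $W$ [CSO]. From dimension three on, the unrelaxed complex can have the wrong homotopy type [Ou]. For the related Flood complex, the homology of $X$ was recently shown to appear at scale $O(\delta+\varepsilon^2/\rho)$, with the noise in intermediate degrees left open [CMQ, GP]. We know of no earlier $o(\varepsilon)$ bound on the noise of a witness filtration in arbitrary dimension.

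We first strengthen [CO, Theorem 4.1]. The manifold is a homotopy retract of the witness complex for all $\alpha$ from $2\delta$ to $(\sqrt2-o(1))\rho$. Thus the appearance time does depend on $\delta$ alone. This is consistent with [Ou], because a retract need not be a deformation retract. The lower end of this range is optimal up to a constant factor, and the upper end is asymptotically optimal. A triangulation of $X$ is present from time $2\delta+O_m(\varepsilon^3/\rho^2)$, where $m=\dim X$.

Our main result concerns the noise. We consider the *rank* filtration of [CO], together with the *weak* and *strong* filtrations of de Silva [dS], which it contains. The table gives the worst-case time by which a pair of complexes recovers the homology of $X$.

| Filtration | Degrees | Recovery time |
|---|---|---|
| weak, strong | all | $\Theta(\delta+\varepsilon^3/\rho^2)$ |
| rank | at most $2$ | $O(\delta+\varepsilon^3/\rho^2)$ |
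| rank | all | $\Theta(\varepsilon)$ |

The $O(\varepsilon)$ bound in the last row is that of [CO], and the other bounds are new. So, for the weak and strong filtrations, the conjecture holds up to an unavoidable curvature term. For the rank filtration it holds in the same sense in low degrees, which cover the homology of curves and surfaces, and it fails in general.

Section 2 defines the three filtrations. We treat the long bars in Section 3 and the noise in Section 4. The lower bounds are proved in Section 5.

## 2 Three witness complexes and their relationships

Throughout, $X\subset\mathbb R^d$ is a compact smooth submanifold without boundary, of dimension $m\ge1$ and reach $\rho$. The sampling hypotheses are those of [CO, Theorem 4.1], except that we allow $\delta=0$:

- $W\subseteq X$ is a *$\delta$-sample* of $X$: every point of $X$ is within distance $\delta$ of a point of $W$.
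- $L\subseteq W$ is an $\varepsilon$-sample of $W$, and it is *$\varepsilon$-sparse*: its points are at least $\varepsilon$ apart.
- $0\le\delta\le\varepsilon$ and $\varepsilon>0$.

Put $\bar\varepsilon=\varepsilon+\delta$, so that $L$ is an $\bar\varepsilon$-sample of $X$. We identify complexes with their realizations. The constants in $O(\cdot)$ are absolute, and those in $O_m(\cdot)$ depend only on $m$.

**Witness complexes.** Let $d_k(x)$ be the distance from $x$ to its $(k+1)$th nearest landmark. For a $k$-simplex $\sigma\subseteq L$ and a point $w\in W$, put $R=\max_{p\in\sigma}\|w-p\|$. We call $w$

- a *strong $\alpha$-witness* of $\sigma$ if $R\le d_0(w)+\alpha$;
- a *weak $\alpha$-witness* if $R\le\|w-q\|+\alpha$ for all $q\in L\setminus\sigma$;
- a *rank $\alpha$-witness* if $R\le d_k(w)+\alpha$.

Each condition implies the next. The simplices all of whose faces have a witness of the given kind form complexes

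$$\mathcal S^\alpha\subseteq\mathcal V^\alpha\subseteq\mathcal C^\alpha .$$

The last one is the complex $\mathcal C^\alpha_W(L)$ of [CO]. We write $\mathcal K$ for any of the three filtrations. If a point of $X$ satisfies one of the three conditions with parameter $\alpha$, then a point of $W$ satisfies it with parameter $\alpha+2\delta$.

**Geometric estimates.** The nearest-point projection $\operatorname{pr}$ onto $X$ is defined and continuous at distance less than $\rho$ from $X$. Moreover, for $p,y\in X$ and $n$ normal to $X$ at $y$,

$$|\langle n,p-y\rangle|\le\|n\|\,\|p-y\|^2/(2\rho).\tag{1}$$

Both facts are due to Federer [Fe, Theorems 4.8 and 4.18].

**Lemma 2.1.** *If $k\bar\varepsilon<\rho$, then $d_k\le(2k+1)\bar\varepsilon$ on $X$.*

**Proof.** If $p,y$ realize the diameter of a component of $X$, then $p-y$ is normal at $y$. By (1), this diameter is at least $2\rho$.

Join two landmarks when their Voronoi cells meet on $X$; they are then at most $2\bar\varepsilon$ apart. Given $x\in X$, consider the component of this graph that contains a nearest landmark $p$ of $x$. Its cells cover the component of $x$ in $X$. If it has $j$ vertices, then $2\rho\le2j\bar\varepsilon$, so $j>k$. Hence $k+1$ landmarks lie within $k$ steps of $p$. ∎

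In particular, if $\bar\varepsilon<\rho$, every simplex of $\mathcal C^\alpha$ has diameter at most $2\alpha+6\bar\varepsilon$.

**Lemma 2.2.** *Let $x\in\mathbb R^d$ and $h=\operatorname{dist}(x,X)$.*

1. *If $h<\rho$ and $y=\operatorname{pr}(x)$, then for all $p\in X$,*
$$(1-h/\rho)\|y-p\|^2\le\|x-p\|^2-h^2\le(1+h/\rho)\|y-p\|^2 .$$
2. *If $h<\rho$ and $x$ is the mean of a finitely supported probability measure on $X$ with variance $v$, then $2\rho h\le v+h^2$.*
3. *If $x\in\operatorname{conv}(X\cap B(w,R))$, with $w\in X$ and $R<\sqrt2\rho$, then $h\le R^2/(2\rho)$.*

**Proof.** Take $n=x-y$ in (1). Expanding $\|x-p\|^2$ gives the first claim, and averaging over $p$ gives the second.

For the third, if $h<\rho$ then
$$2\rho h\le v+\|x-w\|^2=\mathbb E\|p-w\|^2\le R^2 .$$
So $h$ takes no value in $(R^2/(2\rho),\rho)$ on the convex hull. The hull is connected and contains $w$, and the claim follows. ∎

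**Topological tools.** We use two forms of the nerve theorem [BKRR]. A finite union of compact convex sets is homotopy equivalent to its nerve. For a finite open cover of $X$ with contractible nonempty intersections, any subordinate partition of unity is a homotopy equivalence to the nerve.

We also use the carrier lemma [Bj, Lemma 10.1]. Assign a contractible subcomplex $M(c)$ to each closed cell $c$ of a finite polyhedral complex, monotonically under inclusion. Then some map is *carried* by $M$, meaning that it sends each $c$ into $M(c)$. Any two such maps are homotopic.

## 3 The long bars

Put

$$\alpha_{\max}=\max_{k\ge1}\left[\rho\sqrt{2-2/\sqrt{k+1}}-(2k+1)\bar\varepsilon\right].$$

Taking $k=1$ gives $\alpha_{\max}>\frac34\rho-3\bar\varepsilon$. Taking $k\approx(\rho/\bar\varepsilon)^{2/3}$ gives $\alpha_{\max}=\sqrt2\rho-O(\rho^{2/3}\varepsilon^{1/3})$. We assume $\alpha_{\max}>0$ from now on, so that $\bar\varepsilon<\rho/2$.

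Two maps relate $X$ to the complexes. Let $\operatorname{lin}:\mathcal C^\alpha\to\mathbb R^d$ be the simplexwise linear map fixing the landmarks, and put $\pi=\operatorname{pr}\circ\operatorname{lin}$.

In the other direction, choose $0<\gamma\le\varepsilon^4/\rho^2$ so small that the open sets

$$U_p=\{x\in X:\|x-p\|^2<d_0(x)^2+\gamma\}$$

have the same nerve as the Voronoi cells restricted to $X$. This is possible by compactness. The nerve lies in $\mathcal S^{2\delta}$, so a subordinate partition of unity defines a map $\psi:X\to\mathcal S^{2\delta}$.

**Theorem 3.1.** *For $\alpha<\alpha_{\max}$, the map $\pi:\mathcal C^\alpha\to X$ is well defined. For $2\delta\le\alpha<\alpha_{\max}$ we have $\pi\psi\simeq\mathrm{id}_X$. Hence, with any coefficients,*

$$H_*(\mathcal K^\alpha)=\psi_*H_*(X)\oplus\ker\pi_*,\qquad\psi_*H_*(X)\cong H_*(X),$$

*and this splitting is compatible with the inclusions.*

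Over a field, the first summand gives the *long bars*. We call the second summand the *noise*.

The constant $\sqrt2$ cannot be improved. Let $X$ be a round sphere and $\alpha\ge\sqrt2\rho+3\bar\varepsilon$. Witnesses near the two poles give two intersecting simplices of $\mathcal S^\alpha$ that cover $\psi(X)$, so $\psi$ is null-homotopic.

The stronger conclusion of [CO, Theorem 4.1] holds slightly later.

**Theorem 3.2.** *There is a constant $\kappa_m$, depending only on $m$, with the following property. If $2\delta+\kappa_m\varepsilon^3/\rho^2\le\alpha<\alpha_{\max}$, then $\mathcal S^\alpha$ contains a subcomplex $\mathcal D$ homeomorphic to $X$, and the inclusion $\mathcal D\hookrightarrow\mathcal C^\alpha$ has a left homotopy inverse.*

### 3.1 Proof of Theorem 3.1

Let $k$ attain the maximum defining $\alpha_{\max}$, and put $R=\alpha+(2k+1)\bar\varepsilon$. Then $k\bar\varepsilon<\rho$. By Lemma 2.1, every simplex of $\mathcal C^\alpha$ of dimension at most $k$ lies in a ball of radius $R$ centered on $X$.

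Suppose that the convex hull of some $\sigma\in\mathcal C^\alpha$ reaches distance $\rho$ from $X$. Move linearly from a vertex to the first point $x$ at this distance. By Lemma 2.2(2) and continuity, $x$ is the mean of a measure on $\sigma$ with variance $v\ge\rho^2$.

We use Maurey's sampling argument. Draw $k+1$ independent points from this measure, with empirical mean $x'$ and empirical variance $v'$. They lie in a ball $B(w,R)$ with $w\in X$, so

$$R^2\ge v'+\|x'-w\|^2\ge v'+(\rho-\|x'-x\|)_+^2 .$$

Put $s=\sqrt{v/(k+1)}$. Then $\mathbb Ev'=ks^2$ and $\mathbb E\|x'-x\|\le s$, and Jensen's inequality gives $R^2\ge ks^2+(\rho-s)_+^2$. The right side increases with $s$ for $s\ge\rho/(k+1)$, and $s\ge\rho/\sqrt{k+1}$. Therefore $R^2\ge\rho^2(2-2/\sqrt{k+1})$, which contradicts $\alpha<\alpha_{\max}$. So $\pi$ is well defined.

Finally, $\operatorname{lin}\psi(x)$ lies within distance $\sqrt{\bar\varepsilon^2+\gamma}<\rho$ of $x$. Projecting the segment between these two points gives $\pi\psi\simeq\mathrm{id}_X$. ∎

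### 3.2 Proof of Theorem 3.2

As in [CO], $\mathcal D$ is a weighted restricted Delaunay complex. Following an idea of [BDG], we remove degeneracies with the Lovász local lemma. We then verify the closed ball property of [ES] by an isotopy.

Scale so that $\varepsilon=1$. By increasing $\kappa_m$, we may assume that $\rho$ is large in terms of $m$.

**Local coordinates.** Fix $p\in L$ and take it as the origin. By the standard estimates for manifolds of positive reach [Fe, NSW], $X\cap B(p,20)$ lies in a piece of $X$ that is the graph of a smooth map $g$ over the disc of radius $20$ in $T_pX$, with $\|g\|,\|Dg\|=O(1/\rho)$. Projecting to $T_pX$ shows that $B(p,20)$ contains $O_m(1)$ landmarks.

Let $\Lambda_p=L\cap B(p,10)$, and write $q=\bar q+g(\bar q)$ for $q\in\Lambda_p$. Give the landmarks weights $\omega_q\in[0,M/\rho^2]$, where $M=M(m)$ is chosen below. We may assume $M/\rho^2\le0.1$. For $x\in T_pX$ with $\|x\|\le5$, and $s\in[0,1]$, put

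$$F_q^s(x)=\|x-\bar q\|^2+s\|g(x)-g(\bar q)\|^2-\omega_q .$$

The middle term and its gradient are $O(\rho^{-2})$.

Let $Q^s$ be the set where $F_p^s\le F_q^s$ for all $q\in\Lambda_p$. Call $q$ *active* at a point of $Q^s$ if equality holds there. Since $L$ is a $2$-sample of $X$, we have $\|x\|^2\le4.1$ on $Q^s$. Thus $Q^0$ is a convex polytope, and $Q^1$ represents the weighted Voronoi cell of $p$ restricted to $X$.

**Choice of the weights.** Let $A\subseteq\Lambda_p$ have at most $m+2$ elements. Call $(p,A)$ *degenerate* if the gradients of the $F_q^s$, $q\in A$, are affinely dependent for some $x$ and $s$. This does not depend on the weights.

For each degenerate pair, fix one dependence $(\lambda_q)$ with $\sum\lambda_q=0$ and $\max|\lambda_q|=1$. Then $\|\sum\lambda_q\bar q\|=O_m(\rho^{-2})$. Hence, for all $x$ and $s$,

$$\sum\lambda_qF_q^s(x)=\sum\lambda_q(\|\bar q\|^2-\omega_q)+O_m(\rho^{-2}).$$

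Choose the weights independently and uniformly. The elements of $A$ can be simultaneously active only if the sum on the right is $O_m(\rho^{-2})$, an event of probability $O_m(1/M)$. Each such event shares variables with $O_m(1)$ others.

The local lemma [AS] states that events of probability at most $P$, each independent of all but $N$ of the others, can be simultaneously avoided if $eP(N+1)\le1$. So for a suitable $M(m)$ there are weights for which the active functions always have affinely independent gradients.

**The closed ball property.** Near each point $(x,s)$ with $x\in Q^s$, independence gives a vector field $\partial_s+v$ that annihilates $F_q-F_p$ for all $q$ active at that point. Shrink the neighborhood so that no other landmark is active in it, and glue these fields with a partition of unity.

The resulting field annihilates $F_q-F_p$ near every point at which $q$ is active. Its flow therefore gives a homeomorphism $Q^0\to Q^1$ that preserves active sets.

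Let $\mathcal D$ be the nerve of the restricted weighted Voronoi cells. The polytope $Q^0$ is simple. So the Voronoi face of each $\sigma\in\mathcal D$ is a closed ball of dimension $m-\dim\sigma$, bounded by the faces of the proper cofaces of $\sigma$. These balls form a regular cell decomposition of $X$, whose face poset is opposite to that of $\mathcal D$.

Barycentric subdivision now gives a homeomorphism $\phi:\mathcal D\to X$ that sends each simplex into the union of the cells of its vertices [ES]. It is at distance $O(1)$ from $\operatorname{lin}$, so $\phi\simeq\pi|_{\mathcal D}$. Thus $\phi^{-1}\pi$ is a left homotopy inverse of the inclusion.

At a point $x$ of the Voronoi face of $\sigma$, we have $\|x-q\|^2\le d_0(x)^2+M/\rho^2$ for all $q\in\sigma$. If $q$ is not a nearest landmark of $x$, sparsity gives $\|x-q\|+d_0(x)\ge1$. Hence $\|x-q\|\le d_0(x)+M/\rho^2$ for all $q\in\sigma$, and $\mathcal D\subseteq\mathcal S^{2\delta+M/\rho^2}$. ∎

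## 4 The topological noise

**Theorem 4.1.** *There is an absolute constant $\kappa$ with the following property. Let $0\le\alpha\le\alpha'<\alpha_{\max}$, and assume one of the following:*

1. *$\mathcal K$ is $\mathcal S$ or $\mathcal V$, $k$ is arbitrary, and $\alpha'\ge2\delta+\kappa(\alpha+\varepsilon^3/\rho^2)$;*
2. *$\mathcal K=\mathcal C$, $k\le2$, and $\alpha'\ge2\delta+\kappa(\alpha+\varepsilon^3/\rho^2)$;*
3. *$\mathcal K$ is any of the three filtrations, $k\ge1$, and $\alpha'>\alpha+(2k+1)\bar\varepsilon+\delta$.*

*Then, with any coefficients, the map $H_k(\mathcal K^\alpha)\to H_k(\mathcal K^{\alpha'})$ induced by inclusion equals $\psi_*\pi_*$. In particular, it kills the noise, and its image is isomorphic to $H_k(X)$ if $\alpha\ge2\delta$.*

Taking $\alpha=2\delta$ gives the upper bounds in the first two rows of the table. Case 3 bounds the length of the noise bars in each fixed degree by $O(\varepsilon)$, over the whole range.

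For cases 1 and 2, we relax the Voronoi cells using squared distances, which keeps them convex, and intersect them with convex hulls of small pieces of $X$. The resulting nerves are contractible. They also lie in $\mathcal S^{\alpha'}$, because projecting back to $X$ changes the relevant distances very little.

### 4.1 Contractible carriers

In cases 1 and 2, we may assume that $\alpha/\rho$ and $\varepsilon/\rho$ are below any given absolute constant, by taking $\kappa$ large. Put

$$r=4\alpha+12\bar\varepsilon,\qquad t=2r\alpha+\varepsilon^4/\rho^2 .$$

Simplices of $\mathcal C^\alpha$ have diameter at most $r/2$. We will use the implication

$$\|w-p\|\le\min\{r,\ \|w-q\|+\alpha\}\ \Longrightarrow\ \|w-p\|^2\le\|w-q\|^2+t.\tag{2}$$

For $\sigma\in\mathcal C^\alpha$ and $p\in L$, define the convex sets

$$H(\sigma)=\operatorname{conv}\Big(X\cap\bigcup_{v\in\sigma}B(v,r)\Big),$$

$$V(p)=\{x\in\mathbb R^d:\|x-p\|^2\le\|x-q\|^2+t\ \text{ for all }q\in L\}.$$

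Let $N(\sigma)$ be the nerve of the sets $V(p)\cap H(\sigma)$, $p\in L$. These sets cover $H(\sigma)$, so $N(\sigma)$ is contractible. It grows with $\sigma$. Moreover,

$$\psi\pi(\sigma)\subseteq N(\sigma).\tag{3}$$

Indeed, a point $x\in\pi(\sigma)$ is within $r$ of the vertices of $\sigma$, and $x\in V(p)$ whenever $x\in U_p$.

**Lemma 4.2.** *Let $x\in H(\sigma)$, and let $w\in W$ be within $\delta$ of $\operatorname{pr}(x)$. Let $p\in L$ and $j\le4$. If $\|x-p\|^2\le\|x-q\|^2+t$ for all but at most $j$ landmarks $q$, then $\|w-p\|\le d_j(w)+\alpha'$. In particular, $N(\sigma)\subseteq\mathcal S^{\alpha'}$.*

**Proof.** Put $y=\operatorname{pr}(x)$ and $\theta=\|x-y\|/\rho$. Lemma 2.2(3), with radius $3r/2$, gives $\theta\le9r^2/(8\rho^2)\le1/2$.

One of the $j+1$ nearest landmarks $q$ of $y$ satisfies the assumed inequality, and $\|y-q\|\le9\bar\varepsilon$ by Lemma 2.1. Lemma 2.2(1) gives

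$$(1-\theta)\|y-p\|^2\le(1+\theta)\|y-q\|^2+t .$$

Hence $\|y-p\|^2\le\|y-q\|^2+T$, where

$$T=2t+4\theta(9\bar\varepsilon)^2=O(r\alpha+r^2\varepsilon^2/\rho^2).$$

If $p\ne q$, then $\|y-p\|+\|y-q\|\ge\varepsilon$. So in all cases

$$\|y-p\|\le d_j(y)+\min\{\sqrt T,\ T/\varepsilon\}.$$

If $\alpha\le\varepsilon$, then $T/\varepsilon=O(\alpha+\varepsilon^3/\rho^2)$. If $\alpha\ge\varepsilon$, then $\sqrt T=O(\alpha)$. Passing from $y$ to $w$ costs $2\delta$. ∎

### 4.2 The weak and strong filtrations

The next lemma is a local form of de Silva's weak witness theorem [dS]. We include a short proof.

**Lemma 4.3.** *If $\sigma\in\mathcal V^\alpha$, then $\sigma\in N(\sigma)$.*

**Proof.** Choose a weak $\alpha$-witness $w_\tau$ for each face $\tau$ of $\sigma$. Either a nearest landmark of $w_\tau$ belongs to $\tau$, or all of $\tau$ is within $\bar\varepsilon+\alpha$ of $w_\tau$. In both cases $\tau\subseteq B(w_\tau,r)$. So $w_\tau\in H(\sigma)$, and (2) applies.

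The functions $\|x-p\|^2-\|x-q\|^2$, for $p\in\sigma$ and $q\in L$, are affine in $x$. Suppose that no convex combination of the $w_\tau$ makes all of them at most $t$. By the minimax theorem, some convex combination of these functions then exceeds $t$ at every $w_\tau$.

Write this combination as $\sum_q a_q\|x-q\|^2$. The coefficients sum to zero. The positive ones have total at most $1$ and are supported on a nonempty face $\tau$ of $\sigma$. By (2), the value at $w_\tau$ is at most $t$, a contradiction. ∎

By (3) and Lemma 4.3, the inclusion $\mathcal V^\alpha\hookrightarrow\mathcal S^{\alpha'}$ and the map $\psi\pi$ are both carried by $N$. They are therefore homotopic, which proves case 1. ∎

### 4.3 The rank filtration in low degrees

Let $K$ be the $2$-skeleton of $\mathcal C^\alpha$. A *ball function* with center $x$ is a function $f(z)=\|z-x\|^2-b$, where $b\in\mathbb R$. A convex combination of ball functions is a ball function, centered at the corresponding combination of the centers. Put

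$$I(f)=\{q\in L:f(q)<-t\}.$$

Choose a rank $\alpha$-witness $w_\tau$ for each $\tau\in K$, taking $w_\tau=\tau$ for a vertex. Let $f_\tau$ be the ball function centered at $w_\tau$ whose maximum on $\tau$ is zero.

By Lemma 2.1, $\tau$ and $I(f_\tau)$ lie in $B(w_\tau,r/2)$. So $w_\tau$ and $I(f_\tau)$ lie in $H(\tau)$. By (2), $|I(f_\tau)|\le\dim\tau$.

**Lemma 4.4.** *Let $\sigma\in K$, and let $Z\subseteq\sigma$ be an edge or a triangle. Let $f$ be a convex combination of the $f_\tau$ with $Z\subseteq\tau\subseteq\sigma$. Then $Z\cup I(f)$ is a simplex of $\mathcal C^{\alpha'}$.*

**Proof.** The set $I(f)$ lies in the union of the sets $I(f_\tau)$. Hence $Z\cup I(f)$ lies in $H(\sigma)$ and has at most five elements.

Call a subset $\xi$ *good* if some ball function $f'$ centered in $H(\sigma)$ satisfies $f'\le0$ on $\xi$ and $|I(f')|<|\xi|$. Good sets have rank $\alpha'$-witnesses, by Lemma 4.2. Singletons are good. We show that all other nonempty subsets of $Z\cup I(f)$ are good too.

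We use a shrinking step. Suppose that $f\le0$ on $\xi$, that $v\in\xi$, and that $\emptyset\ne\xi\setminus\{v\}\subseteq I(f)$. Increase $s$ from zero until

$$f'=(1-s)f+s\|\cdot-v\|^2$$

first vanishes at some $u\in\xi\setminus\{v\}$. Then $f'\le0$ on $\xi$, and $I(f')\subseteq I(f)\setminus\{u\}$.

Suppose first that $|I(f)|\le2$. Subsets with at least three elements are good by $f$. An edge $e\subseteq Z$ is good by $f_e$. Every other edge is good by one shrinking step.

Otherwise $|I(f)|=3$, the face $Z$ is an edge, and $I(f)=I(f_Z)\cup I(f_\sigma)$. Subsets with at least four elements are good by $f$. A subset with at most one element outside $Z$ is good by the first case, applied to $f_Z$ or $f_\sigma$. Every remaining triangle has two vertices in $I(f)$, and is good by one shrinking step. Every remaining edge lies in $I(f)$. Shrinking toward each of its endpoints in turn, if necessary, removes both from $I(f)$ and leaves at most one landmark. ∎

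**Proof of case 2.** Assign $f_\tau$ to the barycenter of $\tau$, and interpolate linearly over the barycentric subdivision $K'$. This gives a ball function $f_b$ for each point $b\in K'$. Cut the simplices of $K'$ along the hyperplanes $f_b(q)=-t$, for $q\in L$.

Each resulting open cell $\beta$ lies in the interior of a simplex $\tau_0\subsetneq\dots\subsetneq\tau_j$ of $K'$. The set $I=I(f_b)$ is constant on $\beta$. Put $\sigma=\tau_j$.

Let $Y\subseteq K\times K'$ be the complex whose cells are the products $c=Z\times\bar\beta$, where $Z$ is a face of $\tau_0$. On passing to a face of $c$, each of $Z$, $I$ and $\sigma$ can only decrease.

Averaging the two coordinates is a homeomorphism $Y\to K$. It cuts each triangle into a half-size copy, three parallelograms and three corner pieces. It is homotopic to the first projection $p_1$, which is therefore a homotopy equivalence.

Let $N(c)$ be the subcomplex of $N(\sigma)$ induced on $Z\cup I$. We claim that it is contractible. Take $b\in\beta$, and let $x$ be the center of $f_b$. By the nerve theorem, it suffices to show that

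$$\bigcup_{p\in Z\cup I}V(p)\cap H(\sigma)$$

is star-shaped about $x$. Let $x'\in V(p)\cap H(\sigma)$ with $p\in Z\cup I$. Let $x''$ lie on the segment $[x,x']$, and let $q$ be a nearest landmark of $x''$.

- If $q\in Z\cup I$, then $x''\in V(q)$ is in the union.
- Otherwise $f_b(q)\ge-t\ge f_b(p)-t$. The affine function $\|\cdot-p\|^2-\|\cdot-q\|^2$ is then at most $t$ at both $x$ and $x'$, hence at $x''$. So $x''\in V(p)$.

This proves the claim. Choose a map $\phi:Y\to\mathcal S^{\alpha'}$ carried by $c\mapsto N(c)$.

Put $M(c)=N(c)$ if $Z$ is a vertex, and let $M(c)$ be the full simplex on $Z\cup I$ otherwise. This is a monotone family of contractible subcomplexes of $\mathcal C^{\alpha'}$, by Lemma 4.4. It carries both $p_1$ and $\phi$, so $p_1\simeq\phi$.

By (3), the family $c\mapsto N(\sigma)$ carries both $\phi$ and $\psi\pi p_1$. Hence $p_1\simeq\psi\pi p_1$ in $\mathcal C^{\alpha'}$. The inclusion of $K$ is thus homotopic to $\psi\pi$, which proves case 2. ∎

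### 4.4 Arbitrary degrees

Put $R=\alpha'-\delta<\sqrt2\rho$. Let $\mathcal N$ be the nerve of the open balls of radius $R$ about the landmarks, restricted to $X$. It contains the $k$-skeleton of $\mathcal C^\alpha$, by Lemma 2.1, and it lies in $\mathcal S^{\alpha'}$.

Nonempty intersections of these restricted balls are contractible. This is known [KSCRW], and it follows quickly from Lemma 2.2. Let $x$ be a convex combination of points of such an intersection, with variance $v$. Then $h=\operatorname{dist}(x,X)<\rho$, and for each center $p$,

$$(1-h/\rho)\|\operatorname{pr}(x)-p\|^2<R^2-v-h^2\le R^2-2\rho h\le(1-h/\rho)R^2 .$$

So the intersection is a retract of its convex hull.

It follows that $\psi:X\to\mathcal N$ is a homotopy equivalence. The map $\pi$ is a left homotopy inverse of it, so $\psi\pi\simeq\mathrm{id}_{\mathcal N}$. This proves case 3 and completes the proof of Theorem 4.1. ∎

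## 5 Lower bounds

In this section, homology is taken modulo $2$.

**Theorem 5.1.** *There is an absolute constant $c>0$ such that each of the following occurs with $\varepsilon/\rho$ arbitrarily small.*

1. *There are a $5$-manifold $X$ and a landmark set $L$ such that, for every $\delta$-sample $W\supseteq L$, some noise class in $H_5(\mathcal S^{2\delta})$ remains nonzero in $\mathcal V^\alpha$ for $2\delta\le\alpha\le c\varepsilon^3/\rho^2$.*
2. *There are a $25$-manifold $X$ and a landmark set $L$ such that, for every $\delta$-sample $W\supseteq L$, some noise class in $H_{25}(\mathcal C^{2\delta})$ remains nonzero in $\mathcal C^\alpha$ for $2\delta\le\alpha\le c\varepsilon$.*
3. *For any ratio $0<\delta/\varepsilon\le1$, there are a surface $X$ and sets $L\subseteq W$ such that $\pi_*$ vanishes on $H_2(\mathcal C^\alpha)$ for $\alpha<c\delta$.*

With $W=X$, the spurious bars in parts 1 and 2 are born at time zero. Thus parts 1 and 3 show that both terms in $\delta+\varepsilon^3/\rho^2$ are needed. Part 2 answers the question of [CO] negatively for their filtration, and shows that some restriction on the degree is necessary in Theorem 4.1(2).

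### 5.1 The common construction

Fix a closed connected smooth hypersurface $X_0\subset\mathbb R^{m+1}$ that agrees with $\mathbb R^m$ near the origin. For large $\lambda$, the manifold $\lambda X_0$ agrees with $\mathbb R^m$ within distance $10^4$ of the origin, and its reach is proportional to $\lambda$. In parts 2 and 3 we take $X=\lambda X_0$.

In part 1 we deform the flat piece into the graph of $ag$. Here $a=1/\lambda$, and $g:\mathbb R^m\to\mathbb R^2$ is a fixed smooth map supported in $B(0,1000)$. The deformation is

$$(x,n)\mapsto(x,\,n+a\chi(n)g(x)),$$

where $\chi$ is a fixed bump function with $\chi(0)=1$. Its derivative is $\mathrm{Id}+O(a)$ and its second derivative is $O(a)$, so the reach remains $\Omega(\lambda)$ by [Fe, Theorem 4.19]. We name points of the graph by their positions in $\mathbb R^m$.

In parts 1 and 2, we take $\varepsilon=1.15$. The first lemma extends a prescribed configuration to a valid landmark set.

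**Lemma 5.2.** *Let $M\subset B(0,1.01)\subset\mathbb R^m$ be $\varepsilon$-sparse. For large $\lambda$, it extends to an $\varepsilon$-sparse $\varepsilon$-sample $L$ of $X$ with no further point in $B(0,1.05)$.*

**Proof.** First work in $\mathbb R^m$. Add points of the sphere of radius $1.1$, each at distance greater than $\varepsilon$ from the points already chosen, for as long as possible. Every point of this sphere is then within $\varepsilon$ of a chosen point, and the origin is within $1.1$ of all chosen points. By convexity, every point of $B(0,1.05)$ is within $\varepsilon-0.002$ of a chosen point.

Lifting to the graph increases distances by at most $O(a)$. Now continue the same greedy procedure on all of $X$. It adds no point in $B(0,1.05)$. ∎

We call the points of $M$ *inner* landmarks, and the others *outer* landmarks.

The inner landmarks will form groups $G_1,\dots,G_n$, associated with mutually orthogonal subspaces $E_1,\dots,E_n$. The group $G_i$ is the vertex set of a full-dimensional polytope in $c_i+E_i$. Its barycenter $c_i$ is orthogonal to all the $E_j$. The first four groups are simplices.

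Let $\partial G_i$ be the fundamental cycle of the boundary of the polytope, triangulated without new vertices. Writing $*$ for the join, put

$$\zeta=\sum_{j\in\mathbb Z/4}G_j*G_{j+1}*\mathop{\ast}_{i\ne j,j+1}\partial G_i .$$

This is a cycle, because each term of its boundary occurs twice. It is built from a quadrilateral by the classical simplicial wedge and join operations. Its dimension is $1+\sum\dim E_i$. Since $\pi$ maps it into a small disc, $\pi_*[\zeta]=0$.

Let $P$ be the orthogonal projection onto $F=\bigoplus_{i\ge3}E_i$.

**Lemma 5.3.** *Let a complex on $L$ contain $\zeta$. Suppose that $0\notin\operatorname{conv}(P\xi)$ for every simplex $\xi$ in the link of $G_1\cup G_2$. Then $\zeta$ is not a boundary in this complex.*

**Proof.** Given a chain, keep the simplices that contain $G_1\cup G_2$ and delete these vertices from them. This operation commutes with the boundary and sends $\zeta$ to $\ast_{i\ge3}\partial G_i$. If $\zeta$ were a boundary, this join would bound in the link.

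But $P$ maps the link into $F\setminus\{0\}$. It maps the join to the boundary of a polytope with $0$ in its interior, which does not bound in $F\setminus\{0\}$. ∎

### 5.2 The curvature term

Let $m=5$, and let $G_j=\{\pm e_j\}$ for $j=1,\dots,4$. Put $u(\theta)=(\cos\theta,\sin\theta)$ and $u_j=u(j\pi/2)$. Choose $g$ so that

- $g(\pm e_j)=u_j$;
- $g(x)=u(\theta(x_5))$ on the tube $\|(x_1,\dots,x_4)\|\le1/2$, $|x_5|\le100$.

Here $\theta$ is smooth and nondecreasing, equals $-\pi/4$ for $x_5\le-0.01$, and equals $7\pi/4$ for $x_5\ge0.01$. Complete the landmarks by Lemma 5.2.

The squared distance between the points of $X$ at positions $x$ and $\pm e_j$ is

$$\Phi(x)\mp2x_j-2a^2\langle g(x),u_j\rangle,\tag{4}$$

where $\Phi$ does not depend on $j$ or on the sign.

**The cycle is present.** Consider a top simplex of $\zeta$. It consists of $G_j$, $G_{j+1}$, and one point from each of the other two groups. Choose $|x_5|\le0.01$ so that $g=(u_j+u_{j+1})/\sqrt2$. Put $x_j=x_{j+1}=0$. Set each of the two remaining coordinates to $\pm\sqrt2a^2$, with the sign of the selected point.

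By (4), all six vertices are then nearest landmarks of this point of $X$. Hence $\zeta$ lies in $\mathcal S^{2\delta}$.

**The cycle does not bound.** Let $\alpha\le c'a^2$, where $c'$ is a small absolute constant. Let $\tau$ be one of

$$G_1\cup G_3,\qquad G_2\cup G_4,\qquad G_1\cup G_2\cup\{q\}\quad(q\text{ outer}).$$

Suppose that $\tau$ has a weak $\alpha$-witness. By Lemma 2.1, this witness lies on the graph, at a position $x$ with $\|x\|<100$. Whenever $G_i\subseteq\tau$ and $G_j\cap\tau=\emptyset$, formula (4) gives

$$2|x_i|+2|x_j|+2a^2\langle g(x),u_j-u_i\rangle\le O(\alpha)\le a^2 .$$

Thus $x_1,\dots,x_4=O(a^2)$, and $x$ lies in the tube. So $\|g(x)\|=1$ and $\langle g(x),u_j-u_i\rangle\le1/2$.

In the first two cases, this gives $|\langle g(x),u_1\rangle|+|\langle g(x),u_2\rangle|\le1/2$, which is impossible. In the third case it gives $\langle g(x),u_3\rangle\le1/4$, which forces $|x_5|<0.01$. The witness is then within $1.01$ of $e_3\notin\tau$ and farther than $1.03$ from $q$, a contradiction.

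The link of $G_1\cup G_2$ in $\mathcal V^\alpha$ therefore lies in $\partial G_3*\partial G_4$, and Lemma 5.3 applies. Since $a^2=\Omega(\varepsilon^3/\rho^2)$, this proves part 1. ∎

### 5.3 Noise of order $\varepsilon$ in the rank filtration

Write $\mathbb R^{25}=\mathbb Re_0\oplus\bigoplus_GE_G$, with one summand for each of the following twelve groups.

| Group $G$ | Shape | $\dim E_G$ | $s_G$ | $b_G$ |
|---|---|---|---|---|
| $A$ | regular $4$-simplex | $4$ | $-2$ | $6$ |
| $P_1,P_2$ | antipodal pair | $1$ | $-1$ | $0$ |
| $R_1,\dots,R_5$ | antipodal pair | $1$ | $0$ | $1$ |
| $\Omega$ | $56$ points | $7$ | $0$ | $7$ |
| $Q_1,Q_2$ | antipodal pair | $1$ | $1$ | $0$ |
| $B$ | regular $4$-simplex | $4$ | $2$ | $6$ |

The shape of $\Omega$ is the classical set of permutations of $\pm(3,3,-1,-1,-1,-1,-1,-1)/\sqrt{24}$, in the hyperplane of $\mathbb R^8$ where the coordinates sum to zero. It is centrally symmetric, and distinct vectors in it have inner product at most $1/3$.

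Center $G$ at $c_G=s_Ge_0/20$. Scale it about this center so that its points satisfy $\|p\|^2=1+\eta b_G$, where $\eta>0$ is a small absolute constant chosen below. All mutual distances are at least $\sqrt{4/3}>\varepsilon$. Complete the landmarks by Lemma 5.2, and take $(G_1,G_2,G_3,G_4)=(A,B,Q_1,P_1)$.

Every ball function centered in $\mathbb R^{25}$ has the form $f(p)=\|p\|^2-1-\ell(p)$, with $\ell$ affine. Put $\ell_0(s)=\ell(se_0/20)$. The mean of $f$ on a group $G$ is

$$\bar f(G)=\eta b_G-\ell_0(s_G).\tag{5}$$

**The cycle is present.** Consider a top simplex of $\zeta$ that contains $G_j$ and $G_{j+1}$. Choose $\ell_0$ so that both groups have mean zero, and let $\ell$ be constant along their subspaces.

For each other group $G$, the selected vertices lie on a facet $\{c_G+v:\langle n,v\rangle=1\}$. Choose the gradient of $\ell$ along $E_G$ so that

$$f(c_G+v)=\bar f(G)\,(1-\langle n,v\rangle)\quad\text{on }G.$$

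Then $f$ vanishes on the simplex. The coefficients of $\ell$ are $O(\eta)$, so $f$ is positive at all outer landmarks.

For the pairs $(B,Q_1)$, $(Q_1,P_1)$ and $(P_1,A)$, all the means are nonnegative by (5). The corresponding simplices therefore lie on empty spheres. For the pair $(A,B)$, the sphere encloses exactly nine landmarks, one from each antipodal pair $P_i,Q_i,R_i$.

A face that contains $A\cup B$ has at least ten vertices, so the center of this last sphere satisfies the rank condition for it with parameter $0$. Every other face belongs to a simplex with an empty sphere. Hence $\zeta$ lies in $\mathcal C^{2\delta}$.

**The cycle does not bound.** Let $\alpha\le c'\eta$, where $c'$ is a small absolute constant. Call a landmark *deep* for $f$ if $f\le-\eta$ there.

Let $\tau\in\mathcal C^\alpha$ have an inner vertex and at most $27$ vertices. By Lemma 2.1, its witness lies in the flat piece, within distance $130$ of its vertices. It therefore gives a ball function $f$ with

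$$f\le0\text{ on }\tau,\quad\text{and fewer than }|\tau|\text{ deep landmarks.}\tag{6}$$

A group with mean at most $-\eta$ contains a deep landmark. This rules out three kinds of simplex.

- *The sets $B\cup P_i$ and, symmetrically, $A\cup Q_i$.* For $B\cup P_i$ we get $\ell_0(-1)\ge0$ and $\ell_0(2)\ge6\eta$. Hence $\ell_0(0)\ge2\eta$ and $\ell_0(1)\ge4\eta$. The seven groups $R_1,\dots,R_5,Q_1,Q_2$ contain deep landmarks, whereas $|B\cup P_i|=7$.
- *The pairs $R_i$.* Here $\ell_0(0)\ge\eta$, so $\ell_0(-1)\ge\eta$ or $\ell_0(1)\ge\eta$. This gives two deep landmarks.
- *Subsets of $\Omega$ whose convex hull contains $0$.* By Carathéodory's theorem, we may assume that the subset has at most eight points. We get $\ell_0(0)\ge7\eta$, so $\ell_0\ge7\eta$ on $[-2,0]$ or on $[0,2]$. The five groups $R_i$ and the three groups on that side contain deep landmarks.

Consequently, for any simplex in the link of $A\cup B$, the convex hull of the projections under $P$ of its inner vertices misses $0$. It does so by at least some $c_1>0$ independent of small $\eta$. Indeed, there are finitely many such vertex sets, and $\eta$ only rescales each $E_G$ by a factor close to $1$.

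Now suppose that a simplex $\xi$ of the link carries a probability measure $\mu$ with $\sum\mu_pPp=0$. Since $\dim F=16$, we may assume $|\xi|\le17$. The vertices of $\xi$ lie in $\mathbb R^{25}$ and have norm at most $20$. So the outer ones carry mass at least some absolute constant $c_2>0$.

Put $y=\sum\mu_pp\in F^\perp$, and take $f$ as in (6) for $\tau=A\cup B\cup\xi$. The quantity $\|p\|^2-1$ is nonnegative for inner landmarks and exceeds $0.1$ for outer ones. Therefore

$$\ell(y)\ge\sum\mu_p(\|p\|^2-1)\ge c_2/10 .$$

Also $\ell\ge0$ on $\operatorname{conv}(A\cup B)$. This is a $9$-simplex containing a fixed neighborhood of $0$ in $F^\perp$, so it contains $-c_3y$ for an absolute constant $c_3>0$. Hence

$$\ell(0)\ge\frac{c_3}{1+c_3}\cdot\frac{c_2}{10}.$$

Choose $\eta$ so small that the right side is at least $8\eta$. Then each of the $28$ antipodal pairs in $\Omega$ has mean at most $-\eta$. This gives $28$ deep landmarks, whereas $|\tau|\le27$, contradicting (6).

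Lemma 5.3 now proves part 2. ∎

### 5.4 The density of the witnesses

Let $m=2$ and $\varepsilon=1$. Start with the grid $\mathbb Z\times\frac32\mathbb Z$ inside $B(0,100)$, and complete it greedily to a $1$-sparse $1$-sample $L$ of $X$. No new landmark lies in $B(0,98)$.

Remove from $X$ the points of $B(0,50)$ that are within $c'\delta$ of the bisector of two grid landmarks. Let $W$ consist of the remaining points together with $L$. The number of bisectors is an absolute constant. So for small $c'$, an area comparison shows that $W$ is a $\delta$-sample.

Let $\alpha<c\delta$, with $c$ small, and consider a witness $w\in B(0,50)$.

- If $w\notin L$, its distances to distinct grid landmarks differ by $\Omega(\delta)$. It witnesses only the edge between its two nearest landmarks, and these share a row or a column.
- If $w\in L$, it witnesses only edges within its own row.

Thus every simplex of $\mathcal C^\alpha$ near the origin lies in one row or one column. The map $\pi$ misses the center of a grid rectangle, so it vanishes on $H_2$. This proves part 3. ∎

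## 6 Conclusion

The long bars of all three witness filtrations appear at a time that depends only on the witnesses. For the weak and strong filtrations, the noise present at that time disappears by $O(\delta+\varepsilon^3/\rho^2)$, and no smaller order is possible. The rank filtration satisfies the same upper bound in degrees at most two, but in general its noise has order $\varepsilon$.

We have not determined the first degree in which the rank filtration fails, which lies between $3$ and $25$. We also do not know whether the factor $\kappa$ multiplying $\alpha$ in Theorem 4.1 can be replaced by $1$, or whether the curvature term in Theorem 3.2 is necessary.
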